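\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Perm}{\mathcal{P}}
\newcommand*{\oline}[1]{\overline{#1\mathstrut}}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\LT}{LT}

\title{Short proofs for common subsequences in permutations\\ and twins in words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many permutations can be pairwise almost as dissimilar as three can. Bukh and
Zhou showed this by exhibiting, for each prime $p$, a family of $p$
permutations on $p^3$ letters whose pairwise common subsequences have length at
most $4p-2$. We give a simpler proof, which consists of counting the multiples
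of $p$ in an interval. It improves the bound to $3p-1$, and so answers their
question of whether the constant $4$ is best possible. It also makes the
Baker--Harman--Pintz theorem on prime gaps unnecessary for their result.

We also prove directly, with a better constant, their theorem that words of
length $n$ over $k$ letters have twins of length $cnk^{-2/3}$.
\end{abstract}

\section{Introduction}

This note concerns the two results announced in the abstract of the paper of
Bukh and Zhou \cite{bz}. Our principal subject is the first of them, a
construction of many permutations without long common subsequences. The second
is a lower bound for twins in words.

We write $[k]\eqdef\{1,\dotsc,k\}$, and regard the elements of $[k]^n$ as
\emph{words}. Deleting some letters from a word leaves a \emph{subsequence}.
The greatest length of a subsequence shared by words $w$ and $w'$ is denoted
$\LCS(w,w')$. By $\Perm_k$ we mean the set of \emph{permutations} on $k$
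letters, that is, of words using each of the $k$ letters once. As in \cite{bz},
$\LCS_2(t,\Perm_k)$ is the least $L$ for which there are $t$ distinct
permutations in $\Perm_k$ with all pairwise $\LCS$ at most $L$.

Beame and Huynh-Ngoc \cite{bh} proved that $\LCS_2(3,\Perm_k)\geq k^{1/3}$. In
the other direction, Beame, Blais and Huynh-Ngoc \cite{bbh} proved that
$\LCS_2(t,\Perm_k)\leq 32(tk)^{1/3}$ for $3\leq t\leq k^{1/2}$. Bukh and Zhou
showed that the order of magnitude remains $k^{1/3}$ all the way up to
$t=k^{1/3}$:
\begin{theorem}[Bukh--Zhou \protect\cite{bz}, Theorem 6]\label{thm:bz}
If $3\leq t\leq k^{1/2}$, then
\begin{align*}
\LCS_2(t,\Perm_k)&\leq 4k^{1/3}+O(k^{7/40})&&\text{when }t\leq k^{1/3},\\
\LCS_2(t,\Perm_k)&\leq 4t+O(t^{21/40})&&\text{when }t\geq k^{1/3}.
\end{align*}
\end{theorem}

Their proof first treats $t=p$ and $k=p^3$ for a prime $p$. Following
\cite{bbh}, it sorts the letters into bins, and shows that a common subsequence
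visits at most $2p-1$ of them. It then parametrizes each bin, and covers its
image by two segments of slope $-1$, to show that a bin contributes at most two
letters. The general case follows from the theorem of Baker, Harman and Pintz
\cite{bhp} on gaps between primes. We are not aware of a later proof.

We keep the permutations of \cite{bz} and replace the analysis. In place of the
bins and the segments, we attach to each letter a single multiple of $p$, which
lies below $3p^2$ and increases along common subsequences.
\begin{theorem}\label{thm:prime}(Proof is in Section~\ref{sec:constr})
For each prime $p$ we have $\LCS_2(p,\Perm_{p^3})\leq 3p-1$.
\end{theorem}
Since $3<4$, a crude estimate for the next prime is now enough.
\begin{corollary}\label{cor:general}(Proof is in Section~\ref{sec:constr})
Let $3\leq t\leq k^{1/2}$, and put $m\eqdef\max(t,k^{1/3})$. Then
\[
  \LCS_2(t,\Perm_k)<4m\qquad\text{whenever }m\geq 25.
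\]
Furthermore, $\LCS_2(t,\Perm_k)\leq \bigl(3+o(1)\bigr)m$ as $m\to\infty$.
\end{corollary}
This implies both parts of Theorem~\ref{thm:bz}: if $m<25$, then
$\LCS_2(t,\Perm_k)\leq k<25^3$, which the error terms absorb. It also shows that
the constant $4$ in Theorem~\ref{thm:bz} is not sharp, a question left open in
\cite{bz}.

\paragraph{Twins.}
Two equal subsequences of a word $w$ that occupy disjoint sets of positions are
called \emph{twins}. Their study was begun by Axenovich, Person and Puzynina
\cite{app}. Write $\LT(w)$ for the greatest length of twins in $w$, and
$\LT(k,n)$ for the least value of $\LT(w)$ on $[k]^n$. Bukh and Zhou
\cite[Theorem~3]{bz} proved that
\begin{equation}\label{eq:bztwins}
  \LT(k,n)\geq 3^{-1/3}k^{1/3}\Bigl(\frac{n}{3k}-1\Bigr).
\end{equation}
They extract three multipermutations from the word, relabel them as
permutations, and apply the result of \cite{bh}. We argue in the word itself,
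which removes the factor $3^{-1/3}$.
\begin{theorem}\label{thm:twins}(Proof is in Section~\ref{sec:twins})
Every $w\in[k]^n$ satisfies $\LT(w)^3\geq n-2k$. Consequently,
\[
  \LT(k,n)\geq k^{1/3}\Bigl\lfloor\frac{n}{3k}\Bigr\rfloor .
\]
\end{theorem}

\section{Construction}\label{sec:constr}
Let $p$ be a prime. For $x\in\Z/p\Z$ we denote by $\oline{x}$ its least
non-negative representative. Our letters are the $p^3$ polynomials of degree at
most $2$ over $\Z/p\Z$. For each $i\in\Z/p\Z$, the permutation $\pi_i$ lists the
polynomials $f$ in the lexicographic order of the pairs
\[
  \bigl(\,\oline{f(i)},\ \oline{f'(i)}\,\bigr),
\]
where $f'$ is the derivative of $f$. Ties are broken arbitrarily. (Breaking them
by the coefficient of $X^2$ gives exactly the permutations of \cite{bz}, which
in turn are a modification of those in \cite{bbh}.)

We shall use the fact that the trapezoid rule is exact for $f'$:
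\begin{equation}\label{eq:trapezoid}
  (j-i)\bigl(f'(i)+f'(j)\bigr)=2\bigl(f(j)-f(i)\bigr).
\end{equation}
This is clear for $f=1,X,X^2$, and so holds for all letters by linearity. The
arguments in \cite{bbh,bz} use, in effect, only the case $f(i)=f(j)=0$ of this
identity.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Fix $i\neq j$. Let $a$ be the integer with $p\leq a<2p$ that represents
$2/(j-i)\in\Z/p\Z$, and let $b\eqdef 3p-a$. For each letter $f$ define the
integers
\[
  U(f)\eqdef a\,\oline{f(i)}+\oline{f'(i)},\qquad
  V(f)\eqdef b\,\oline{f(j)}+\oline{f'(j)}.
\]
Since $b\equiv -a\pmod p$, identity \eqref{eq:trapezoid} says that $U(f)+V(f)$
is a multiple of $p$. Also,
\[
  0\leq U(f)+V(f)\leq (3p+2)(p-1)<(3p-1)p.
\]
Hence $U+V$ takes at most $3p-1$ values.

Since $a,b\geq p$, the numbers $U(f)$ and $V(f)$ are written above in base $a$
and base $b$ respectively. So $U$ is non-decreasing along $\pi_i$, and $V$ is
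non-decreasing along $\pi_j$. For the same reason, if $U(f)=U(g)$ and
$V(f)=V(g)$, then $f-g$ has double roots at both $i$ and $j$, which forces
$f=g$. Thus $U+V$ strictly increases along any common subsequence of $\pi_i$ and
$\pi_j$, and so $\LCS(\pi_i,\pi_j)\leq 3p-1$. As $3p-1<p^3$, the $p$
permutations are distinct.
\end{proof}

To pass to general $t$ and $k$ we use Nagura's elementary refinement of
Bertrand's postulate \cite{nagura}: for each integer $N\geq 25$ there is a prime
between $N$ and $6N/5$.

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Suppose $m\geq 25$, and let $p$ be the least prime with $p\geq m$. Then
$p\leq\tfrac65(m+1)$, and so
\[
  3p-1<4m<m^2\leq k.
\]
Since $t\leq p$ and $k\leq p^3$, we may take $t$ of the permutations $\pi_i$ and
restrict them to one set of $k$ letters. The restrictions have pairwise $\LCS$
at most $3p-1<k$, and in particular are distinct. Hence
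$\LCS_2(t,\Perm_k)\leq 3p-1<4m$. For the last assertion, note that
$p=\bigl(1+o(1)\bigr)m$ by the prime number theorem.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:twins}}{Theorem 4}}\label{sec:twins}
We use the familiar description of twins as a matching of equal letters in which
no two edges nest (see, for example, \cite{gpr}). The idea of labeling by the
length of a longest chain is from Seidenberg's proof \cite{seidenberg} of the
Erd\H{o}s--Szekeres theorem, and it also underlies the result of \cite{bh}.

Put $L\eqdef\LT(w)$. An \emph{arc} is a pair $(x,y)$ of positions $x<y$ that
hold successive occurrences of the same letter. Color the arcs of each letter
alternately red and blue, from left to right. Distinct arcs of the same color
then have no common endpoint.

Write $(x,y)\prec(x',y')$ if $x<x'$ and $y<y'$. In a $\prec$-chain of arcs of
one color, the left endpoints and the right endpoints form twins. So such a
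chain has at most $L$ arcs. Define the \emph{height} of an arc to be the number
of arcs in a longest one-color chain that ends with it. Heights lie in $[L]$,
and
\begin{equation}\label{eq:antichain}
  \text{two arcs of the same color and height are not related by $\prec$.}
\end{equation}

Call a position \emph{inner} if it holds neither the first nor the last
occurrence of its letter. There are at least $n-2k$ inner positions. An inner
position $y$ lies on two arcs $(y^-,y)$ and $(y,y^+)$, one of each color. Label
$y$ by the pair
\[
  (\text{height of its red arc},\ \text{height of its blue arc})\in[L]^2.
\]
To prove that $n-2k\leq L^3$, it suffices to show that each label is used at
most $L$ times.

Suppose $y<z$ have the same label. Since $(y^-,y)\prec(z,z^+)$, these two arcs
differ in color by \eqref{eq:antichain}. Hence $(y^-,y)$ and $(z^-,z)$ agree in
color, and therefore in height. The same goes for $(y,y^+)$ and $(z,z^+)$. Now
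\eqref{eq:antichain} gives $z^-<y^-$ and $z^+<y^+$. So, if $y_1<\dotsb<y_r$ all
have the same label, then
\[
  y_r^-<\dotsb<y_1^-<y_1\leq y_r<y_r^+<\dotsb<y_1^+ .
\]
The positions $y_r^-,\dotsc,y_1^-$ and $y_r^+,\dotsc,y_1^+$ thus carry twins of
length $r$, and $r\leq L$ as required.

In particular, every word in $[k]^{3k}$ has twins of length at least $k^{1/3}$.
We finish as in \cite{bz}: a word of length $n$ contains
$\lfloor n/(3k)\rfloor$ disjoint blocks of $3k$ consecutive letters, and the
twins from these blocks can be concatenated.\qed

\section{Concluding remarks}
\begin{itemize}
\item No analysis of the permutations $\pi_i$ can lower the constant $3$. The
map $f\mapsto\bigl(f(0),f'(0),f(1),f'(1)\bigr)$ is injective, so by
\eqref{eq:trapezoid} its image consists of all $p^3$ quadruples $(x,u,y,v)$ over
$\Z/p\Z$ with $u+v=2(y-x)$. For $p\geq5$, list the letters with quadruples
\[
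  (s,\,1,\,s+1,\,1),\qquad (s,\,3,\,s+1,\,p-1),\qquad (s,\,4,\,s+2,\,0)
\]
for $s=0,1,\dotsc,p-3$ in turn. Both the first and the second halves of the
quadruples strictly increase in the lexicographic order. Hence
$\LCS(\pi_0,\pi_1)\geq 3p-6$, however the ties are broken.

\item We do not know whether some other family does better. For large $t$, the
lower bound in \cite[Theorem~7]{bz} has a constant that tends to
$(7/4)^{1/6}\approx 1.098$.

\item The paper \cite{bz} contains further results that this note does not
address. Among them are the bound $\LT(k,n)\geq 1.02n/k-o(n)$ for $k\geq 3$,
which is stronger than both \eqref{eq:bztwins} and Theorem~\ref{thm:twins} for
small $k$, and upper bounds on $\LT(k,n)$.
\end{itemize}

\end{document}
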